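\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}

\title{Free and frozen phases for an oriented self-avoiding walk on~$\mathbb{Z}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an oriented self-avoiding walk on~$\Z^2$ in which two steps on opposite sides of a face are rewarded by~$e^{\beta_p}$ if they are parallel and by~$e^{\beta_a}$ if they are antiparallel. Bennett-Wood, Cardy, Flesia, Guttmann and Owczarek conjectured in 1995 that the free phase survives a weak attraction between parallel steps, and that a strong attraction winds the walk into a tight spiral. We prove both statements. For~$\beta_a\le0$ the free energy is independent of~$\beta_p$ up to an explicit positive threshold. For large~$\beta_p$ it is exactly~$\beta_p$, unless~$\beta_a$ exceeds~$\beta_p$ or is exponentially close to it. The exact transition point and the order of the transition remain open.
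\end{abstract}

\noindent\textbf{Keywords:} oriented self-avoiding walks; parallel contacts; spiral transition; bridges; height function.

\noindent\textbf{AMS MSC:} 82B41; 82B26; 82D60.

\section{Introduction}

The self-avoiding walk is the standard lattice model of a polymer chain, see~\cite{MS} for its mathematical theory. If the chain has a direction, the energy of two neighbouring strands may depend on whether they point the same way. The study of such interactions in the plane was taken up by J.~Cardy~\cite{C}. Here the distinction is topological: two strands can be parallel only if the part of the walk between them separates its two ends. In 1995, D.~Bennett-Wood, J.~Cardy, S.~Flesia, A.~Guttmann and A.~Owczarek~\cite{BCFGO} conjectured a phase diagram for the model on the square lattice. It has a free phase, which extends to a positive attraction between parallel strands, a collapsed phase, and a phase of tight spirals.

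Let~$\gamma=(\gamma_0,\dots,\gamma_n)$ be a self-avoiding walk on~$\Z^2$ with~$\gamma_0=0$, and write~$|\gamma|=n$. Its \emph{steps} are the oriented edges~$e_i=(\gamma_{i-1},\gamma_i)$. Two steps form a \emph{contact} if they are opposite sides of a face. A face carries at most one contact, and its weight is as follows:
\begin{itemize}
\item a face with a \emph{parallel} contact (two steps of the same direction) has weight~$e^{\beta_p}$,
\item a face with an \emph{antiparallel} contact (two steps of opposite directions) has weight~$e^{\beta_a}$,
\item any other face has weight~$1$.
\end{itemize}
Denote the numbers of contacts of the two kinds by~$m_p(\gamma)$ and~$m_a(\gamma)$, and set
\[
\omega(\gamma)=e^{\beta_pm_p(\gamma)+\beta_am_a(\gamma)},\qquad
Z_n=Z_n(\beta_p,\beta_a)=\sum_{|\gamma|=n}\omega(\gamma),\qquad
\Prob_n(\gamma)=\frac{\omega(\gamma)}{Z_n}\,.
\]
The \emph{free energy} is
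\[
\kappa(\beta_p,\beta_a)=\limsup_{n\to\infty}\tfrac1n\log Z_n\,.
\]
In particular~$\kappa(0,0)=\log\mu$, where~$\mu\approx2.638$ is the connective constant of~$\Z^2$.

Our first result says that a weak attraction between parallel steps does not change the free energy.

\begin{theorem}\label{th_free}
Let~$\beta_a\le0$ and~$z=e^{\beta_a}$. There is a constant~$\mu_z\in[1,3]$, with~$\mu_1=\mu$, such that~$\frac1n\log Z_n\to\log\mu_z$ for all~$\beta_p\le\beta_0$, where
\begin{equation}\label{eq_beta0}
\beta_0=\log\frac{1+\sqrt{1+4z^6\mu_z^{-2}}}{2}>0\,.
\end{equation}
Moreover, there is~$C=C(\beta_a)$ such that for~$0\le\beta_p\le\beta_0$, all~$n\ge1$ and all~$M\ge0$,
\begin{equation}\label{eq_free}
\mu_z^n\le Z_n\le\mu_z^n\,e^{C\sqrt n},\qquad
\Prob_n(m_p\ge M)\le e^{C\sqrt n-(\beta_0-\beta_p)M}\,.
\end{equation}
\end{theorem}

The second result says that a strong attraction removes all the entropy per step.

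\begin{theorem}\label{th_frozen}
Assume that
\begin{equation}\label{eq_region}
\beta_p\ge22\qquad\text{and}\qquad\beta_p-\beta_a\ge77\,e^{-\beta_p/8}\,.
\end{equation}
Then there are~$c,C>0$, depending on~$\beta_p$ and~$\beta_a$, such that for all~$n\ge1$,
\[
e^{\beta_pn-C\sqrt n}\le Z_n\le C\,e^{\beta_pn-c\sqrt n}\,.
\]
In particular~$\frac1n\log Z_n\to\beta_p$. With~$\Prob_n$-probability at least~$1-e^{-\sqrt n}$, the walk has at least~$n-C\sqrt n$ parallel contacts and diameter at most~$C\sqrt n$.
\end{theorem}

\begin{remark}
At~$\beta_a=0$, Theorem~\ref{th_free} covers~$\beta_p\le\beta_0\approx0.12$, and Theorem~\ref{th_frozen} covers~$\beta_p\ge22$ (see Section~\ref{section_sketch}). For large~$\beta_a$, Theorem~\ref{th_frozen} locates the boundary of the frozen phase up to an exponentially small error (see Section~\ref{section_large}).
\end{remark}

To our knowledge, the best previous rigorous results are those of~\cite{BCFGO}. There it was shown that~$\kappa(\beta_p,0)=\log\mu$ for~$\beta_p\le0$, and that~$\beta_p\le\kappa(\beta_p,0)\le\beta_p+\log\mu$ for~$\beta_p>0$. These bounds force a transition. They do not exclude that it occurs at~$\beta_p=0$, nor that the entropy is positive at every finite coupling.

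The model has been studied numerically by transfer matrices~\cite{Koo,TS} and by enumeration and Monte Carlo methods~\cite{BF,BBG,PD}. G.~Barkema and S.~Flesia~\cite{BF} predicted, for~$\beta_a=0$, a first-order transition at~$\beta_p=\log\mu$ directly to a spiral without entropy. The assumption of zero entropy was questioned by T.~Prellberg and B.~Drossel~\cite{PD}. Theorem~\ref{th_frozen} shows that it is correct in the region~\eqref{eq_region}.

Several ingredients of the proofs are classical. We use the bridge decomposition of J.~Hammersley and D.~Welsh~\cite{HW}, and the boundedness of the critical weight of bridges of a given span, which goes back to H.~Kesten~\cite{K}. Paying for contacts by moving steps through an obstacle is an idea familiar from polymer adsorption at a wall, see~\cite{HTW,JvR}. In our case the obstacle is the earlier part of the walk. The absence of parallel contacts in closed loops was observed in~\cite{C}, and Lemma~\ref{lem_separation} is a form of this observation. The height function of oriented lines is the usual one, see~\cite{N}. For~$\beta_p=\beta_a=0$, the factor~$e^{C\sqrt n}$ in~\eqref{eq_free} has been improved~\cite{Hut,Lu}; we do not pursue this.

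We do not prove the full prediction~$\kappa(\beta_p,0)=\max(\log\mu,\beta_p)$ of~\cite{BF}. Outside the ranges of the two theorems, we also do not show that the upper limit defining~$\kappa$ is a limit.

\section{Case~$\beta_a=0$ and the sketch of the proof}
\label{section_sketch}

For~$\beta_a=0$ only parallel contacts are weighted. Let
\[
\beta_s=\sup\{\beta_p:\kappa(\beta_p,0)=\log\mu\},\qquad
\beta_f=\inf\{\beta_p>0:\kappa(\beta_p,0)=\beta_p\}
\]
be the end of the free phase and the beginning of the frozen one. The two theorems and the bound~$\kappa\ge\max(\log\mu,\beta_p)$ give
\[
0<\log\frac{1+\sqrt{1+4\mu^{-2}}}{2}\le\beta_s\le\log\mu\le\beta_f\le22\,.
\]
The trivial estimate~$\mu\le3$ already yields~$\beta_s>0.09$. The prediction of~\cite{BF} is that~$\beta_s=\beta_f$.

The results can also be read as counting statements. Let~$c_n(m)$ be the number of~$n$-step walks with exactly~$m$ parallel contacts. Then~\eqref{eq_free} and inequality~\eqref{eq_tail} below give
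\[
c_n(m)\le\mu^ne^{C\sqrt n-\beta_0m},\qquad c_n(n-k)\le Ce^{22k}\,.
\]
The second bound does not depend on~$n$. The defects of a nearly perfect spiral therefore have no freedom of position.

The proofs go as follows.

--- In Lemma~\ref{lem_separation} we show that a parallel contact closes a curve separating the two ends of the walk. Hence a bridge has no parallel contacts, and a step has at most one earlier parallel neighbour.

--- We cut the walk into bridges. Every parallel contact then joins two different bridges.

--- In Lemma~\ref{lem_push} we fix the past of the walk and sum over the next bridge. At each contact, the step of the bridge may be pushed onto the neighbouring step of the past. The resulting path meets the past, but it is self-avoiding, and the pushes can be read off from it. This gives exponentially many images, whose total critical weight is bounded. Theorem~\ref{th_free} follows.

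--- In Lemma~\ref{lem_connected} we show that the defects of a spiral, together with one ray, form a connected set. The reason is that the height function has maximal slope on parallel faces. A circuit of such faces around an island of defects would force maximal slope on the island as well.

--- A walk is determined by its turns and its ends, and these lie in the connected set of defects. In Lemma~\ref{lem_code} this gives a Peierls-type bound, and Theorem~\ref{th_frozen} follows.

\section{Parallel contacts and the height function}
\label{section_contacts}

The \emph{level} of a vertex is its second coordinate. A \emph{bridge} is a self-avoiding walk all of whose levels lie between the levels of its two ends, these included. The absolute difference of the two levels is its \emph{span}. A bridge is \emph{upward} if it ends no lower than it starts. A single vertex counts as a bridge of span~$0$.

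\begin{lemma}\label{lem_separation}
Let~$e_s$ and~$e_t$, with~$s<t$, form a parallel contact, and let~$p_s,p_t$ be their midpoints. Let~$L$ be the simple closed curve formed by the part of~$\gamma$ from~$p_s$ to~$p_t$ and the segment~$[p_t,p_s]$. Then the part of~$\gamma$ before~$p_s$ and the part after~$p_t$ lie in different components of~$\mathbb{R}^2\setminus L$.
\end{lemma}

\begin{proof}
Both parts are connected and disjoint from~$L$. We may assume that the two steps point east. The segment~$[p_t,p_s]$ cuts the open face between them into a western and an eastern half, and these lie in different components of~$\mathbb{R}^2\setminus L$. The first half of~$e_s$ borders the western half of the face. The second half of~$e_t$ borders the eastern half.
\end{proof}

\begin{corollary}\label{cor_contacts}
\textup{(i)} A bridge has no parallel contacts.

\textup{(ii)} A step forms a parallel contact with at most one earlier step, and with at most one later step.
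\end{corollary}

\begin{proof}
(i) The curve~$L$ would lie in the closed horizontal strip between the two ends. Each end is joined to infinity by a vertical ray avoiding~$L$, which contradicts Lemma~\ref{lem_separation}.

(ii) Suppose that~$e_t$ forms parallel contacts with~$e_r$ and~$e_s$, where~$r<s<t$, and take the curve~$L$ of the pair~$e_s,e_t$. The open face between~$e_r$ and~$e_t$ is disjoint from~$L$. It borders both~$e_r$ and the second half of~$e_t$, which contradicts Lemma~\ref{lem_separation}. For later steps, reverse the walk.
\end{proof}

Call a face \emph{parallel} if it carries a parallel contact. Its other two edges are not steps, since otherwise some vertex would have two incoming or two outgoing steps. Each corner of a parallel face lies on one of its two steps.

For a walk with~$n\ge1$ steps we use the following notation:

--- $k=n-m_p$ and~$q=n-m_p-m_a$, so that~$k=q+m_a$;

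--- $\tau$ is the number of \emph{turns}, i.e.\ of vertices at which two perpendicular steps meet;

--- $W$ and~$H$ are the width and the height of the smallest axis-parallel rectangle containing~$\gamma$;

--- $S$ is the set of vertices of~$\gamma$ that are corners of at least one non-parallel face.

\begin{lemma}\label{lem_counts}
We have
\[
\tau\le4q,\qquad 2\sqrt n-2\le W+H\le q\le k,\qquad |S|\le4k+2\,.
\]
The set~$S$ contains all turns and both ends of~$\gamma$.
\end{lemma}

\begin{proof}
There are~$2n$ pairs (step, adjacent face). Call such a pair \emph{exposed} if the opposite edge of the face is not a step. Exactly~$2q$ pairs are exposed, and exactly~$2k$ pairs involve a non-parallel face.

The two steps at a turn border a common face. At least one of these two pairs is exposed, because otherwise all four edges of the face would be steps. An exposed pair arises in this way from at most two turns, so~$\tau\le4q$.

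Each of the~$W$ columns of faces of the rectangle contains a horizontal step. The highest of these is exposed from above and the lowest is exposed from below. The same holds for the~$H$ rows, so~$2W+2H\le2q$. Since~$(W+1)(H+1)\ge n+1$, we also have~$W+H+2\ge2\sqrt n$.

The common face of the two steps at a turn is not parallel. At an end~$v$ of the walk, two of the four faces have no step through~$v$ among their edges, so they are not parallel either. Thus turns and ends belong to~$S$.

Finally, every vertex of~$S$ other than the ends lies on a step bordering a non-parallel face. For a turn we have just seen this. At a vertex where the walk goes straight, each of the four faces borders one of its two steps. Hence~$|S|\le2\cdot2k+2$.
\end{proof}

\begin{lemma}\label{lem_connected}
Let~$R=\{(0,j):j\ge0\}$. Then~$S\cup R$ is a connected subset of~$\Z^2$.
\end{lemma}

\begin{proof}
Suppose that~$S\cup R$ has a component~$D$ that does not contain~$R$. Then~$D\subset S$ is finite. Let~$U$ be the unbounded component of~$\Z^2\setminus D$. Both~$U$ and its complement are connected. By planar duality, the edges between them are exactly those crossed by a simple cycle~$\Gamma$ of faces. Each of these edges joins a vertex of~$D$ to a vertex outside~$S\cup R$. The set~$D$ is inside~$\Gamma$. The ray~$R$, and with it~$\gamma_0$, is outside. In particular,~$\gamma$ crosses~$\Gamma$.

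\emph{All faces of~$\Gamma$ are parallel.} Consider an edge crossed by~$\Gamma$, with outer endpoint~$w\notin S$. If~$w$ is not on~$\gamma$, then none of the four faces at~$w$ is parallel. If~$w$ is on~$\gamma$, then all four are parallel. So two consecutive faces of~$\Gamma$ are either both parallel or both non-parallel. The first case occurs where~$\gamma$ crosses~$\Gamma$, and hence everywhere.

\emph{They all have the same direction.} Consider two adjacent parallel faces. If their common edge is a step, both have its direction. Otherwise, an endpoint of the common edge lies on one step of each face. These two steps are collinear and consecutive in~$\gamma$, so they have the same direction. After a rotation, we may assume that all faces of~$\Gamma$ point east.

\emph{The height function.} For adjacent faces~$f$ and~$g$, set~$J(f,g)=1$ if their common edge is a step with~$f$ on its right and~$g$ on its left. Set~$J(f,g)=-1$ if it is a step of the opposite orientation, and~$J(f,g)=0$ if it is not a step. Along~$\Gamma$, the value~$J(f,g)$ is the increment of the second coordinate from~$f$ to~$g$. Thus the sum of~$J$ along~$\Gamma$ vanishes. This means that~$\gamma$ enters the interior of~$\Gamma$ as many times as it leaves it, so~$\gamma_n$ is outside~$\Gamma$ as well.

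Consequently, the sum of~$J$ around each vertex inside~$\Gamma$ vanishes. There is therefore a function~$h$ on the faces on or inside~$\Gamma$ whose increments along dual edges on or inside~$\Gamma$ are given by~$J$. On~$\Gamma$, it equals the second coordinate plus a constant.

Let~$f$ be a face strictly inside~$\Gamma$. Move down and up from~$f$ until the first faces of~$\Gamma$. Along the resulting vertical dual path, traversed upwards, the total increment of~$h$ equals the length of the path. Each increment is at most~$1$, so each equals~$1$. Hence both horizontal edges of~$f$ are eastward steps, and~$f$ is parallel.

We have shown that all faces on or inside~$\Gamma$ are parallel. These include the four faces at any vertex of~$D$, which contradicts~$D\subset S$.
\end{proof}

\section{Proofs of Theorems~\ref{th_free}--\ref{th_frozen}}
\label{section_proofs}

We start with Theorem~\ref{th_free}. Fix~$z=e^{\beta_a}\le1$ and write~$w(\gamma)=z^{m_a(\gamma)}$. The weight~$w$ of a concatenation is at most the product of the weights of its parts.

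Let~$b_n$ be the total weight~$w$ of upward bridges from~$0$ with~$n$ steps. Joining two upward bridges by two upward steps gives an upward bridge and creates no new contacts. Hence~$b_{n+m+2}\ge b_nb_m$. Since~$1\le b_n\le4\cdot3^{n-1}$, Fekete's lemma shows that
\[
\mu_z:=\lim_{n\to\infty}b_n^{1/n}
\]
exists and lies in~$[1,3]$. Set~$x_c=1/\mu_z$ and
\[
B_T(x)=\sum_{\eta}w(\eta)\,x^{|\eta|},
\]
where the sum is over upward bridges from~$0$ of span~$T$.

\begin{lemma}\label{lem_bridges}
For every~$T\ge0$ we have~$B_T(x_c)\le\mu_z^2$.
\end{lemma}

\begin{proof}
Concatenate~$j$ upward bridges of span~$T$, each followed by two upward steps. The result is an upward bridge that determines~$j$ and all the pieces, and its weight is the product of their weights. For~$x<x_c$ this gives
\[
\sum_{j\ge1}\big(x^2B_T(x)\big)^j\le\sum_{n\ge0}b_nx^n<\infty\,.
\]
Thus~$x^2B_T(x)<1$. Let~$x\uparrow x_c$ and use monotone convergence.
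\end{proof}

Put~$u=z^6x_c^2$ and~$\lambda=e^{\beta_0}$. By~\eqref{eq_beta0}, we have~$\lambda^2=\lambda+u$. If~$\alpha\eta$ is a self-avoiding concatenation of two walks, let~$m(\alpha,\eta)$ be the number of parallel contacts between a step of~$\alpha$ and a step of~$\eta$.

\begin{lemma}\label{lem_push}
Let~$\alpha$ be a self-avoiding walk, possibly without steps, and let~$T\ge0$. Then
\[
\sum_{\eta}w(\eta)\,x_c^{|\eta|}\,\lambda^{m(\alpha,\eta)}\le A:=2\lambda^5z^{-4}\mu_z^4\,,
\]
where the sum is over bridges~$\eta$ of span~$T$ that start at the end of~$\alpha$ and for which~$\alpha\eta$ is self-avoiding.
\end{lemma}

\begin{proof}
By reflection, it suffices to bound the sum over upward bridges by~$A/2$. Let~$a$ and~$b$ be the first and last vertices of~$\eta$, and put~$a^-=a-(0,1)$ and~$b^+=b+(0,1)$.

By Corollary~\ref{cor_contacts}(ii), different parallel contacts between~$\alpha$ and~$\eta$ use different steps of~$\alpha$ and different steps of~$\eta$. Discard the contacts whose step in~$\alpha$ contains~$a$, $a^-$ or~$b^+$. There are at most~$1+2+2=5$ of them. Call a set~$I$ of remaining contacts \emph{admissible} if no two of its steps in~$\alpha$ are consecutive.

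The steps of~$\alpha$ used by the remaining contacts split into maximal runs of consecutive steps. For a run of length~$\ell$, the sum of~$u^{|I|}$ over subsets without consecutive elements is at least~$\lambda^\ell$ (see the Appendix). Therefore
\begin{equation}\label{eq_admissible}
\sum_{I\text{ admissible}}u^{|I|}\ge\lambda^{m(\alpha,\eta)-5}\,.
\end{equation}

Given~$\eta$ and an admissible set~$I$, we construct a walk~$\eta'$. For each contact in~$I$, formed by a step~$(v_1,v_2)$ of~$\eta$ and a step~$(v_1',v_2')$ of~$\alpha$, we replace
\[
v_1\to v_2\qquad\text{by}\qquad v_1\to v_1'\to v_2'\to v_2\,.
\]
We then add~$a^-$ at the beginning and~$b^+$ at the end.

The inserted vertices~$v_1',v_2'$ belong to~$\alpha\setminus\{a\}$, so they are not on~$\eta$. They are pairwise distinct by admissibility, and they differ from~$a^-$ and~$b^+$. Each is adjacent to~$\eta$, so its level lies between those of~$a^-$ and~$b^+$. The vertices~$a^-$ and~$b^+$ are not on~$\eta$, because~$\eta$ is a bridge. Hence~$\eta'$ is a self-avoiding upward bridge of span~$T+2$, starting at the fixed vertex~$a^-$.

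For fixed~$\alpha$, the map~$(\eta,I)\mapsto\eta'$ is injective. Indeed, after the two ends of~$\eta'$ are removed, the inserted vertices are exactly those lying on~$\alpha\setminus\{a\}$. They determine~$I$, and deleting them gives back~$\eta$.

The walk~$\eta'$ has length~$|\eta|+2|I|+2$. It has~$3|I|+2$ steps that are not steps of~$\eta$, and each of them takes part in at most two contacts. Since~$z\le1$,
\[
w(\eta')\,x_c^{|\eta'|}\ge z^{6|I|+4}\,w(\eta)\,x_c^{|\eta|+2|I|+2}
=z^4x_c^2\cdot u^{|I|}\,w(\eta)\,x_c^{|\eta|}\,.
\]
Summing over~$(\eta,I)$ and using~\eqref{eq_admissible} and Lemma~\ref{lem_bridges}, we obtain
\[
z^4x_c^2\lambda^{-5}\sum_{\eta\text{ upward}}w(\eta)\,x_c^{|\eta|}\,\lambda^{m(\alpha,\eta)}
\le B_{T+2}(x_c)\le\mu_z^2\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_free}]
We recall the decomposition of~\cite{HW}. Let~$t_0$ be the first time at which~$\gamma$ is at its lowest level. Let~$t_1$ be the last time at which the highest level of~$\gamma[t_0,n]$ is attained. If~$t_1<n$, let~$t_2$ be the last time at which the lowest level of~$\gamma[t_1,n]$ is attained. Continue alternately until time~$n$ is reached.

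The pieces are bridges. The first has some span~$T_1\ge0$, and the following ones, if any, have spans~$T_2>T_3>\dots\ge1$. Decompose the reversal of~$\gamma[0,t_0]$ in the same way. Then~$\gamma$ is a concatenation~$\eta_1\cdots\eta_N$ of bridges, and the list of their spans is specified by two non-negative integers and two finite sets of positive integers.

By Corollary~\ref{cor_contacts}(i), every parallel contact joins two different pieces. For~$\beta_p\le\beta_0$ it follows that
\[
\omega(\gamma)\le\prod_{j=1}^Nw(\eta_j)\,\lambda^{m(\eta_1\cdots\eta_{j-1},\,\eta_j)}\,.
\]
Take~$x=rx_c$ with~$0<r<1$. A bridge~$\eta$ of span~$T$ has at least~$T$ steps, so~$x^{|\eta|}\le r^Tx_c^{|\eta|}$. Fix the list of spans and sum over~$\eta_N$, then over~$\eta_{N-1}$, and so on. By Lemma~\ref{lem_push}, a piece of span~$T$ contributes at most~$Ar^T$, whatever precedes it. Summing over the lists gives
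\[
\sum_{n\ge0}Z_nx^n\le\bigg(\frac{A}{1-r}\prod_{T\ge1}(1+Ar^T)\bigg)^{2}\le\exp\frac{4A}{1-r}\,.
\]
For~$n\ge4$, choose~$r=1-n^{-1/2}$. Then~$r^{-n}\le e^{2\sqrt n}$, and so
\[
Z_n\le\mu_z^n\,e^{(4A+2)\sqrt n}\,.
\]
The cases~$n<4$ are absorbed in the constant~$C$.

Bridges have no parallel contacts, so~$Z_n\ge b_n$ for every~$\beta_p$. Hence~$\frac1n\log Z_n\to\log\mu_z$ for all~$\beta_p\le\beta_0$. Taking~$\beta_p=\beta_a=0$ shows that~$\mu_1=\mu$.

The sequence~$Z_n(0,\beta_a)$ is submultiplicative with growth rate~$\mu_z$, so~$Z_n(0,\beta_a)\ge\mu_z^n$. By monotonicity, the same lower bound holds for all~$\beta_p\ge0$. Finally, for~$0\le\beta_p\le\beta_0$,
\[
\Prob_n(m_p\ge M)\le e^{-(\beta_0-\beta_p)M}\,\frac{Z_n(\beta_0,\beta_a)}{Z_n(\beta_p,\beta_a)}
\le e^{C\sqrt n-(\beta_0-\beta_p)M}\,.\qedhere
\]
\end{proof}

We turn to Theorem~\ref{th_frozen}. In the next lemma, the sum is over walks of all positive lengths.

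\begin{lemma}\label{lem_code}
Let~$\delta>0$ and~$g=\coth^2(\delta/2)$. Then
\[
\sum_{|\gamma|\ge1}e^{-10\delta k(\gamma)}\,(2g)^{-4q(\gamma)}\le16\,g\,e^{2\delta}\,.
\]
\end{lemma}

\begin{proof}
Let~$R_0$ be the part of the ray~$R$ that is not above the highest level of~$\gamma$. The rest of~$R$ is attached to~$S\cup R_0$ only through the top vertex of~$R_0$. So~$S\cup R_0$ is connected by Lemma~\ref{lem_connected}. The sets~$S$ and~$R_0$ share the origin, and Lemma~\ref{lem_counts} gives
\[
|S\cup R_0|\le(4k+2)+(H+1)-1\le5k+2\,.
\]
Going around a spanning tree of this set, we get a lattice path from~$0$ of length at most~$10k+2$ that visits all of~$S$. List the turns of~$\gamma$ and its end~$\gamma_n$ in the order in which this path first visits them. We obtain points~$y_1,\dots,y_r$, with~$r=\tau+1\le4q+1$, such that
\begin{equation}\label{eq_tour}
\sum_{i=1}^r\|y_i-y_{i-1}\|_1\le10k+2,\qquad y_0=0\,.
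\end{equation}

Encode~$\gamma$ by this list, by the index of~$\gamma_n$ in it, and by two bits saying whether the first and the last steps are horizontal. The code determines~$\gamma$. Indeed, the vertices incident to exactly one horizontal step are the turns and those ends whose step is horizontal. In each row, joining these vertices in consecutive pairs recovers the horizontal steps. The vertical steps are recovered in the same way, and the orientation is fixed by~$\gamma_0=0$.

Since~$\sum_{y\in\Z^2}e^{-\delta\|y\|_1}=g$ and~$2g>1$, inequality~\eqref{eq_tour} yields
\[
\sum_{|\gamma|\ge1}e^{-\delta(10k+2)}(2g)^{-(4q+1)}
\le\sum_{r\ge1}4r\,g^r(2g)^{-r}=8\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_frozen}]
Take~$\delta=7e^{-\beta_p/8}$ and~$g=\coth^2(\delta/2)$. Condition~\eqref{eq_region} implies
\begin{equation}\label{eq_delta}
\beta_p-\beta_a\ge11\delta,\qquad\beta_p\ge11\delta+4\log(2g)\,;
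\end{equation}
the second inequality is checked in the Appendix. Since~$m_p=n-q-m_a$ and~$k=q+m_a$,
\[
\omega(\gamma)=e^{\beta_pn-\beta_pq-(\beta_p-\beta_a)m_a}
\le e^{\beta_pn}\,e^{-11\delta k}\,(2g)^{-4q}\,.
\]
By Lemma~\ref{lem_code}, for every real~$K$,
\begin{equation}\label{eq_tail}
\sum_{|\gamma|=n,\ k(\gamma)\ge K}\omega(\gamma)\le16\,g\,e^{2\delta}\,e^{\beta_pn-\delta K}\,.
\end{equation}
Every walk has~$k\ge2\sqrt n-2$ by Lemma~\ref{lem_counts}. This gives the upper bound on~$Z_n$.

For the lower bound we use the square spiral, as in~\cite{BCFGO}. It has~$k\le4\lceil\sqrt n\rceil$ (see the Appendix). As~$m_a\le k$, we get
\begin{equation}\label{eq_spiral}
Z_n\ge\exp\big(\beta_pn-4(\beta_p+|\beta_a|)\lceil\sqrt n\rceil\big)\,.
\end{equation}
Dividing~\eqref{eq_tail} by~\eqref{eq_spiral} shows that~$\Prob_n(k\ge C\sqrt n)\le e^{-\sqrt n}$ for~$C$ large enough. It remains to recall that~$m_p=n-k$, and that the diameter of~$\gamma$ is at most~$W+H\le k$.
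\end{proof}

\section{The transition at large~$\beta_a$}
\label{section_large}

For strong antiparallel attraction, the spiral competes with a collapsed walk. The transition between them is predicted to lie on the line~$\beta_p=\beta_a$, see~\cite{BBG,PD}. We confirm this up to an error that is exponentially small in~$\beta_a$.

\begin{proposition}\label{prop_large}
Let~$\beta_a\ge22$ and~$\varepsilon=e^{-\beta_a/8}$.

\textup{(i)} If~$\beta_p\ge\beta_a+77\varepsilon$, then~$\kappa=\beta_p$ and~$m_p/n\to1$ in~$\Prob_n$-probability.

\textup{(ii)} If~$\beta_p<\beta_a$, then~$\kappa\ge\beta_a>\beta_p$. If~$\beta_p\le\beta_a-\varepsilon$, then~$\Prob_n(m_p\ge3\varepsilon n)\to0$ exponentially fast.
\end{proposition}

\begin{proof}
Part~(i) is a special case of Theorem~\ref{th_frozen}.

For~(ii), consider the walk that traverses rows of~$\lceil\sqrt n\rceil$ steps alternately eastwards and westwards, with one upward step between consecutive rows. It is a bridge, so~$m_p=0$. Every horizontal step outside the first row forms an antiparallel contact with the step below it, so~$m_a\ge n-3\sqrt n$. Thus~$Z_n\ge e^{\beta_a(n-3\sqrt n)}$ for every~$\beta_p$, and~$\kappa\ge\beta_a$.

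On the line~$\beta_p=\beta_a$, the bound~$\tau\le4q$ gives~$\omega(\gamma)=e^{\beta_a(n-q)}\le e^{\beta_an}\varepsilon^{2\tau}$. Summing over all non-backtracking walks, we get
\[
Z_n(\beta_a,\beta_a)\le4e^{\beta_an}(1+2\varepsilon^2)^{n-1}\,.
\]
Hence, for~$\beta_p\le\beta_a-\varepsilon$,
\[
\Prob_n(m_p\ge3\varepsilon n)\le e^{-3\varepsilon^2n}\,\frac{Z_n(\beta_a,\beta_a)}{Z_n(\beta_p,\beta_a)}
\le4\,e^{-\varepsilon^2n+3\beta_a\sqrt n}\,.\qedhere
\]
\end{proof}

\begin{remark}
The function~$\beta_p\mapsto\kappa-\beta_p$ is continuous and non-increasing, because~$0\le m_p\le n$. It is non-negative by~\eqref{eq_spiral}, which holds for all~$\beta_p\ge0$. So the frozen phase~$\{\beta_p>0:\kappa=\beta_p\}$ is a half-line, and~$\kappa$ is not analytic at its endpoint. For~$\beta_a\ge22$, Proposition~\ref{prop_large} places this endpoint in~$[\beta_a,\ \beta_a+77e^{-\beta_a/8}]$.
\end{remark}

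\appendix
\section{Appendix}

\subsection*{Computations in Lemma~\ref{lem_push}}

Let~$P_\ell$ be the sum of~$u^{|I|}$ over subsets~$I\subset\{1,\dots,\ell\}$ without consecutive elements. Then
\[
P_0=1,\qquad P_1=1+u,\qquad P_\ell=P_{\ell-1}+uP_{\ell-2}\quad(\ell\ge2)\,.
\]
Since~$\lambda\ge1$ and~$\lambda^2=\lambda+u$, we have~$\lambda=1+u/\lambda\le P_1$. By induction,
\[
P_\ell\ge\lambda^{\ell-2}(\lambda+u)=\lambda^\ell\,.
\]

\subsection*{Computations in Theorem~\ref{th_frozen}}

For~$\beta_p\ge22$ we have~$\delta\le7e^{-2.75}<0.45$. Also~$\coth(\delta/2)=1+2/(e^\delta-1)\le(2+\delta)/\delta$. Using~$-8\log\delta=\beta_p-8\log7$, we obtain
\begin{align*}
11\delta+4\log(2g)&\le11\delta+\log16+8\log(2+\delta)-8\log7+\beta_p\\
&\le4.95+2.78+7.17-15.56+\beta_p<\beta_p\,.
\end{align*}
This is the second inequality in~\eqref{eq_delta}.

The square spiral consists of straight segments of lengths~$1,1,2,2,3,3,\dots$, with a left turn after each of them. For~$i\ge5$, the~$i$-th segment runs next to the~$(i-4)$-th one in the same direction, and exceeds it by one step at each end. So in every segment, all but at most two steps form a parallel contact with an earlier step. The first~$2j$ segments have~$j(j+1)$ steps in total, so the first~$n$ steps of the spiral use at most~$2\lceil\sqrt n\rceil$ segments. Hence~$k\le4\lceil\sqrt n\rceil$.

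\end{document}
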